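\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\mmax{m_{\max}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Integral Closure in the Natural Numbers\\ by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short, self-contained proof of the theorem of Chen, Hyde, Laurens, Piermarini, and Simons describing the integral closure of an ideal of $\NN$ by powers, by Newton polygons, and by support functions.
    The original proof rests on an asymptotic formula for Frobenius numbers.
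    We replace that input with one induction, which uses only B\'ezout's identity and division with remainder.
    The asymptotic formula follows from the same induction, as does a sharp upper bound for the Frobenius number of a power of a numerical semigroup.
\end{abstract}

\maketitle

\section{Introduction}

Membership in an ideal of $\ZZ$ is a matter of divisibility.
In the semiring $\NN$ it is also a matter of size, since a sum of natural numbers cannot involve a term larger than the total.
An \textbf{ideal} of $\NN$ is a subset which contains $0$ and is closed under addition, and the \textbf{product} $AB$ of two ideals consists of the finite sums of products $xy$ with $x \in A$ and $y \in B$.
Taking powers can remove an obstruction to membership.
For instance, $6$ lies outside $A := \langle 4, 9\rangle$, while $6^2 = 4\cdot 9$ lies in $A^2$.

\begin{question}
\label{question: main}
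    For which $a \in \NN$ is there an exponent $k \geq 1$ with $a^k \in A^k$?
\end{question}

Chen, Hyde, Laurens, Piermarini, and Simons \cite{CHLPS} answered Question~\ref{question: main} by showing that these numbers form the integral closure of $A$ and can be detected one prime at a time.
The purpose of this note is to give a simpler proof of their theorem.

\subsection{Results}

We use the notation of \cite{CHLPS}.
Fix an ideal $A \subseteq \NN$ and a prime $p$, write $v_p$ for the $p$-adic valuation, and set $\min \emptyset := \infty$.
\begin{itemize}
    \item The \textbf{integral closure} $\overline{A}$ consists of those $a \in \NN$ for which $aB \subseteq AB$ for some nonzero ideal $B$.

    \item The \textbf{multiplicity} $m_0(A)$ is the least positive element of $A$.
    For $j \geq 0$, the least positive $b \in A$ with $v_p(b) \leq j$ is denoted $m_{p,j}(A)$.

    \item The \textbf{Newton polygon} $N_p(A)$ is the region on or above the convex hull of the points $(j, \log m_{p,j}(A))$ with $m_{p,j}(A)$ finite.

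    \item For real $\lambda \geq 1$, the \textbf{support function} is $\Phi_{p,\lambda}(A) := \min_{j \geq 0} m_{p,j}(A)\lambda^j$.
\end{itemize}

\begin{theorem}[{\cite[Thm. 1.6]{CHLPS}}]
\label{thm: closure intro}
    For any ideal $A \subseteq \NN$ and any integer $a \geq 1$, these four conditions are equivalent:
    \begin{enumerate}
        \item $a \in \overline{A}$,
        \item $a^k \in A^k$ for some $k \geq 1$,
        \item $(v_p(a), \log a) \in N_p(A)$ for every prime $p$,
        \item $\Phi_{p,\lambda}(A) \leq a\lambda^{v_p(a)}$ for every prime $p$ and every $\lambda \geq 1$.
    \end{enumerate}
\end{theorem}

The remaining value $a = 0$ satisfies (1) and (2) trivially.
Conditions (3) and (4) then involve $v_p(0)$ and $\log 0$, and hold only as a matter of convention.

Our proof appears as Theorem~\ref{thm: closure}.
It quotes no earlier results and needs one lemma, Lemma~\ref{lemma: digits}.
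The idea is that subtraction becomes unnecessary in high powers: if $a$ is a $\ZZ$-linear combination of smaller elements of $A$, then $a^k \in A^k$ for all large $k$.

The same lemma measures the gaps in $A^k$.
An ideal $A$ with $\gcd(A) = 1$ is called a \textbf{numerical semigroup}.
Its \textbf{genus} $g(A)$ counts the natural numbers outside $A$, and its \textbf{Frobenius number} $F(A)$ is the largest of them.
Put $\mmax(A) := \max_p m_{p,0}(A)$.
The maximum exists because $m_{p,0}(A)$ is finite for every $p$ and equals $m_0(A)$ when $p \nmid m_0(A)$.

\begin{theorem}
\label{thm: growth intro}
    Suppose $A \neq \NN$ is a numerical semigroup, and put $m := m_0(A)$ and $n := \mmax(A)$.
    \begin{enumerate}
        \item \cite[Thm. 1.7]{CHLPS} Both $\frac{1}{k}\log F(A^k)$ and $\frac{1}{k}\log g(A^k)$ tend to $\log n$ as $k \to \infty$.
        \item For all $k \geq 1$ we have $F(A^k) \leq (m-1)(n^k + mn^{k-1} + \ldots + m^{k-1}n) - m^k$.
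    \end{enumerate}
\end{theorem}

The two parts are Theorem~\ref{thm: growth} and Proposition~\ref{prop: sharp} below.
Neither is needed for Theorem~\ref{thm: closure intro}.

\subsection{Motivation}

The difficult implication in Theorem~\ref{thm: closure intro} is (3) $\Rightarrow$ (2).
The argument in \cite{CHLPS}, which is the only earlier proof we know, deduces it from Theorem~\ref{thm: growth intro}(1).
That limit is obtained from the formula of Ong and Ponomarenko \cite{OP} for the Frobenius number of a geometric sequence.
One attaches a two-generator semigroup to each prime dividing $m$, adds scaled Ap\'ery sets of their powers modulo $m^k$, applies Selmer's formula for the genus, and compares the genus with the Frobenius number.
A further reduction then passes from ideals to numerical semigroups.
Lemma~\ref{lemma: digits} takes the place of all these steps.
We also prove (1) $\Rightarrow$ (4) straight from the definition, so that similarity classes, the Noetherian property of $\NN$, and Minkowski sums of polygons do not enter.

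The other steps come from \cite{CHLPS}, and we reprove them in the form we need.
They are the witness ideal in (2) $\Rightarrow$ (1), the choice of a summand of least valuation, the supporting line in (4) $\Rightarrow$ (3), the elements $w_p$ read off from the edges of $N_p(A)$, and the lower bound for the genus; see \cite[Prop. 2.9, Lem. 3.8, Lem. 5.2, Thm. 5.4, Thm. 4.10]{CHLPS} respectively.
In related work, Kala, Kepka, Korbel\'a\v{r}, and Phillips \cite{KKKP} study semirings of positive rationals by comparing sizes with $p$-adic valuations, and Friedenberg and Mincheva \cite{FM} compare module-theoretic and valuative integrality in additively idempotent semirings.

\subsection{Disclosure}

This note was written by an AI language model.
No proof depends on a computer calculation.

\section{Powers of Ideals}
\label{sec: powers}

A classical way to bound a Frobenius number is to write an integer as a $\ZZ$-linear combination of generators and reduce the coefficients modulo one generator (see \cite{RA} for a survey of such bounds).
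Applied directly to $A^k$, this makes both the coefficients and the generators exponentially large, which is too wasteful for our purposes.
We instead reduce modulo an element of $A$ itself and pass the quotient to $A^{k-1}$.
As usual, $A^0 := \NN$.

\begin{lemma}
\label{lemma: digits}
    Let $n$ be a positive element of an ideal $A \subseteq \NN$, let $D := A \cap [1,n]$, and let $d := \gcd(D)$.
    For each $k \geq 0$, every multiple $N$ of $d^k$ with $N \geq kn^{k+2}$ belongs to $A^k$.
\end{lemma}

\begin{proof}
    We use induction on $k$, the case $k = 0$ being trivial.
    Let $k \geq 1$.
    The numbers $b^k$ with $b \in D$ have greatest common divisor $d^k$, so $N = \sum_{b \in D} c_b b^k$ for some $c_b \in \ZZ$.
    Writing $c_b = nq_b + r_b$ with $0 \leq r_b < n$, we get
    \[
        N = \sum_{b \in D} r_b b^k + nN', \qquad \text{where } N' := \sum_{b \in D} q_b b^k.
    \]
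    The sum $\sum r_b b^k$ lies in $A^k$ and is at most $n \cdot n \cdot n^k$.
    Hence $N' \geq (k-1)n^{k+1}$.
    Since $d^{k-1}$ divides $N'$, induction gives $N' \in A^{k-1}$.
    Thus $nN' \in A^k$, and so $N \in A^k$.
\end{proof}

\begin{remark}
    Unwinding the induction expands $N$ in base $n$, with the digit in position $i$ taken from $A^{k-i}$.
    When $A$ has two coprime generators, similar expansions with the smaller generator as base describe the Ap\'ery set of $A^k$; see Kiers, O'Neill, and Ponomarenko \cite[Thm. 15]{KOP}, who build on \cite{OP} and on Tripathi \cite{Tri}.
    Asking only for an estimate lets us allow any number of generators and any common divisor.
\end{remark}

\section{Integral Closure and Newton Polygons}
\label{sec: closure}

We first record the shape of $N_p(A)$ for a nonzero ideal $A$ of multiplicity $m$.
The sequence $m_{p,j}(A)$ becomes finite at some index $j_0$, decreases weakly, and equals $m$ exactly when $j \geq v_p(m)$.
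The lower boundary of $N_p(A)$ therefore consists of finitely many segments of negative slope (possibly none), joining points $(j, \log m_{p,j}(A))$ with $j_0 \leq j \leq v_p(m)$, followed by the horizontal ray from $(v_p(m), \log m)$.
We call these segments and this ray the \textbf{edges}.
The width of each segment is an integer between $1$ and $v_p(m) \leq m$, so it divides $m!$ whatever the prime $p$.

\begin{theorem}
\label{thm: closure}
    Conditions (1)--(4) of Theorem~\ref{thm: closure intro} are equivalent for every ideal $A \subseteq \NN$ and every integer $a \geq 1$.
\end{theorem}

\begin{proof}
    All four conditions fail when $A = \{0\}$, so assume that $A$ is nonzero and let $m := m_0(A)$.

    \smallskip
    (1) $\Rightarrow$ (4).
    Fix $p$ and $\lambda$, and put $\varphi(x) := x\lambda^{v_p(x)}$ for integers $x \geq 1$.
    Then $\varphi(xy) = \varphi(x)\varphi(y)$.
    Let $B$ be a nonzero ideal with $aB \subseteq AB$.
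    Since $\varphi(x) \geq x$, we may choose a positive $b \in B$ with $\varphi(b)$ least.
    Write $ab$ as a sum of positive products $xy$ with $x \in A$ and $y \in B$, and take a summand $xy$ of least valuation.
    It satisfies $xy \leq ab$ and $v_p(xy) \leq v_p(ab)$, so
    \[
        \varphi(x)\varphi(y) \leq \varphi(a)\varphi(b) \leq \varphi(a)\varphi(y).
    \]
    Hence $\Phi_{p,\lambda}(A) \leq \varphi(x) \leq \varphi(a)$.

    \smallskip
    (4) $\Rightarrow$ (3).
    Fix $p$ and let $v := v_p(a)$.
    We have $\lambda^{j_0} \leq \Phi_{p,\lambda}(A) \leq a\lambda^v$ for all $\lambda \geq 1$, which forces $v \geq j_0$.
    The vertical line $x = v$ therefore meets an edge of $N_p(A)$.
    Write the slope of this edge as $-\log\lambda$ with $\lambda \geq 1$.
    Along the edge, $y + x\log\lambda$ equals its minimum over $N_p(A)$, namely $\log\Phi_{p,\lambda}(A)$.
    By (4) this is at most $\log a + v\log\lambda$, so $(v, \log a)$ lies on or above the edge.

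    \smallskip
    (3) $\Rightarrow$ (2).
    Let $e := m!$.
    We claim that for every prime $p$ there is a positive $w_p \in A^e$ with
    \begin{equation}
    \label{eqn: local}
        w_p \leq a^e \qquad\text{and}\qquad v_p(w_p) \leq v_p(a^e).
    \end{equation}
    Let $v := v_p(a)$.
    If $(v, \log a)$ lies on or above the horizontal ray, take $w_p := m^e$.
    Otherwise it lies on or above an edge from $(i, \log b)$ to $(j, \log c)$, where $i < j$, $b := m_{p,i}(A)$, and $c := m_{p,j}(A)$.
    Since $j - i$ divides $e$, both $r := e(j-v)/(j-i)$ and $s := e(v-i)/(j-i)$ are natural numbers, and
    \[
        r + s = e, \qquad r\log b + s\log c \leq e\log a, \qquad ri + sj = ev.
    \]
    Thus $w_p := b^rc^s$ lies in $A^e$ and satisfies \eqref{eqn: local}.

    Now let $n$ be the largest element of $A^e \cap [1, a^e]$, and let $d$ be the greatest common divisor of this set.
    The set contains every $w_p$, so $d \mid a^e$ by \eqref{eqn: local}.
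    If $n = a^e$, we are done.
    If $n < a^e$, then $a^{ek} \geq kn^{k+2}$ for large $k$, and Lemma~\ref{lemma: digits} applied to $A^e$ gives $a^{ek} \in A^{ek}$.

    \smallskip
    (2) $\Rightarrow$ (1).
    Suppose $a^k \in A^k$, and consider the nonzero ideal $B := \sum_{i=0}^{k-1} a^iA^{k-1-i}$.
    Then
    \[
        aB = \sum_{i=1}^{k} a^iA^{k-i} \subseteq \sum_{i=0}^{k-1} a^iA^{k-i} = AB,
    \]
    because the term $i = k$ on the left is contained in the term $i = 0$ on the right.
\end{proof}

The proof produces an explicit exponent, and any positive common multiple of the segment widths may be used in place of $m!$.

\begin{example}
    Take $A := \langle 8, 11\rangle$ and $a := 10$, as in \cite[Ex. 5.5]{CHLPS}.
    The only segment belongs to $N_2(A)$ and has width $3$, so we use $e = 3$.
    We have $A^3 \cap [1, 1000] = \{512, 704, 968\}$, hence $n = 968$ and $d = 8$, which divides $1000$.
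    Since
    \[
        (1000/968)^{700} > \exp(700 \cdot 0.032) > 10^9 > 700 \cdot 968^2,
    \]
    Lemma~\ref{lemma: digits} gives $10^{2100} \in A^{2100}$.
    The least exponent which works is reported in \cite{CHLPS} to be $198$.
\end{example}

\section{Frobenius Numbers of Powers}
\label{sec: frobenius}

The proof of Theorem~\ref{thm: closure intro} is complete, and we turn to the asymptotic formula on which it previously depended.
Throughout this section $A \neq \NN$ is a numerical semigroup, $m := m_0(A)$, $n := \mmax(A)$, and $D := A \cap [1,n]$.
For every prime $p$ the set $D$ contains $m_{p,0}(A)$, which is prime to $p$.
Hence $\gcd(D) = 1$.

\begin{theorem}
\label{thm: growth}
    For all $k \geq 1$,
    \[
        \frac{n^k - 1}{2} \leq g(A^k) \leq F(A^k) < kn^{k+2}.
    \]
    In particular, $\frac{1}{k}\log g(A^k)$ and $\frac{1}{k}\log F(A^k)$ both tend to $\log n$.
\end{theorem}

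\begin{proof}
    The last inequality is Lemma~\ref{lemma: digits} with $d = 1$, and the middle one holds because all gaps lie in $[1, F(A^k)]$.
    For the first, choose $p$ with $n = m_{p,0}(A)$.
    An element of $A^k$ is a sum of products of $k$ elements of $A$.
    If it is prime to $p$, then so is one of these products, and each factor of that product is at least $n$.
    Thus no integer in $[1, n^k - 1]$ which is prime to $p$ lies in $A^k$, and there are at least $(n^k-1)/2$ such integers.
\end{proof}

Running the induction of Lemma~\ref{lemma: digits} in base $m$, with more economical digits, gives a sharper upper bound.

\begin{proposition}
\label{prop: sharp}
    For all $k \geq 1$,
    \[
        F(A^k) \leq f_k := (m-1)\sum_{i=1}^{k} m^{k-i}n^i - m^k.
    \]
\end{proposition}

\begin{proof}
    Put $f_0 := -1$, so that $f_k = mf_{k-1} + (m-1)n^k$.
    We show by induction that every integer $N > f_k$ lies in $A^k$, which is clear for $k = 0$.
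    Let $k \geq 1$.
    The powers $b^k$ with $b \in D$ generate the finite group $\ZZ/m\ZZ$, so some sum $w$ of such powers, possibly empty and with repetition allowed, is congruent to $N$ modulo $m$.
    Choose one with as few terms as possible.
    Its initial partial sums, starting from $0$, are distinct modulo $m$, since otherwise a block of terms could be deleted.
    Hence it has at most $m - 1$ terms, and $w \leq (m-1)n^k$.
    Then $N' := (N - w)/m > f_{k-1}$, so $N' \in A^{k-1}$ and $N = w + mN' \in A^k$.
\end{proof}

When $A = \langle m, n\rangle$ with $1 < m < n$ coprime, the theorem of Ong and Ponomarenko \cite{OP} states that $F(A^k) = f_k$.
Proposition~\ref{prop: sharp} is therefore sharp for every $k$.

\end{document}
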